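\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Comparability labellings cannot be made transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonamy, Esperet, Groenland and Scott [\emph{Optimal labelling schemes for
adjacency, comparability, and reachability}, STOC 2021] found asymptotically
optimal comparability labels for posets, and noted that these do not give a
universal poset, because the decoded relation need not be transitive.

We prove that there is no efficient general conversion of labelling schemes
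into universal posets. For every $\e>0$, some hereditary class of posets of
height at most three has labels of $O(\log n)$ bits, while its universal posets
need $2^{n^{1/2-\e}}$ elements. A gap of the same kind, with $1/6$ in place of
$1/2$, occurs for posets of Boolean dimension at most six.

The method also gives an exponential separation between distance labelling
schemes and isometric-universal graphs.
\end{abstract}

\maketitle

\section{Introduction}

A structure is \emph{universal} for a family of finite structures if it contains
each of them as an induced substructure. When we ask how small it can be, we
have to decide whether it must obey the axioms satisfied by the members of the
family.

If no axioms are imposed, then this is a problem about encoding. As Kannan, Naor
and Rudich~\cite{KNR} observed, a universal graph with $2^\ell$ vertices amounts
to a \emph{labelling scheme}: the vertices of each graph in the family receive
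distinct $\ell$-bit labels, and adjacency is a fixed function of two labels.
Bonamy, Esperet, Groenland and Scott~\cite{BEGS} determined the optimal $\ell$
up to $o(n)$ for the $n$-vertex graphs of every hereditary class. At the other
end of the scale, Hatami and Hatami~\cite{HH} found hereditary classes that have
only $2^{O(n\log n)}$ graphs on $n$ vertices but need $\ell\ge n^{1/2-\e}$.

For posets both versions of the problem have been studied. We view a poset
$(P,\prec)$ as the digraph with an arc from $x$ to $y$ whenever $x\prec y$. All
containments are induced, and a class is \emph{hereditary} if it is closed under
isomorphism and under taking subposets.

\begin{definition}
For a class $\cC$ of posets, let $g_\cC(n)$ be the least order of a digraph that
contains every member of $\cC$ with at most $n$ elements. Let $f_\cC(n)$ be the
least order of a poset with this property.
\end{definition}

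Thus $\lceil\log_2 g_\cC(n)\rceil$ is the optimal length of \emph{comparability
labels} for $\cC$, and $g_\cC\le f_\cC$. Hamkins~\cite{Ham} asked for $f_\cC$
when $\cC$ consists of all posets. In this case $g_\cC(n)=2^{n/4+o(n)}$
by~\cite{BEGS}. Bastide, Groenland and Nenadov~\cite{BGN} proved that
$f_\cC(n)\le 2^{2n/3+o(n)}$, and Balogh, Garcia and Sales~\cite{BGS} improved
this to $2^{n/2+o(n)}$. For several restricted classes, both functions are
polynomial. For example, the grid $[n]^d$ is universal for $n$-element posets of
dimension at most $d$, and Fraigniaud and Korman~\cite{FK} used their ancestry
labels for trees to build universal posets of polynomial size for bounded
tree-dimension.

The papers \cite{BGS,BGN,BEGS} all point to the same obstacle: a labelling
scheme is only required to behave well on labels that come from a common poset,
so the relation it defines on the set of all labels need not be transitive.
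Still, in each of the above examples $\log f_\cC=O(\log g_\cC)$. This raises the
question whether a labelling scheme can always be made transitive at the cost of
a constant factor, or at least a polynomial increase, in the length of the
labels. Counting arguments of the usual kind, including that of~\cite{HH}, cannot
rule this out, since they bound $g_\cC$ as well as $f_\cC$. We show that the
answer is negative.

\begin{theorem}\label{th:main}
For every $\e>0$ there is a hereditary class $\cC$ of posets of height at most
three such that $g_\cC(n)=n^{O(1)}$ while, for all large $n$,
\[
 f_\cC(n)\ge 2^{n^{1/2-\e}}.
\]
\end{theorem}

To our knowledge, no superpolynomial gap between $f_\cC$ and $g_\cC$ was known
before. Height three is the least possible, see Section~\ref{conclusion}.

The class in Theorem~\ref{th:main} is constructed with the help of randomness,
but a gap also appears in a standard class. A poset has \emph{Boolean dimension}
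at most $d$ if its ground set has linear orders $<_1,\dots,<_d$ such that, for
distinct $x$ and $y$, the set $\{i: x<_i y\}$ determines whether $x\prec y$; see
Ne\v set\v ril and Pudl\'ak~\cite{NP}. The $d$ positions of an element, together
with the decoding rule, form a label of $d\log_2 n+O_d(1)$ bits. In contrast to
ordinary dimension, there is no poset of polynomial size that can play the role
of the grid.

\begin{theorem}\label{th:bool}
The class $\cB$ of posets of Boolean dimension at most six satisfies
$g_\cB(n)=O(n^6)$ and $f_\cB(n)\ge 2^{\Omega(n^{1/6})}$.
\end{theorem}

The same question makes sense with the triangle inequality in place of
transitivity. In a \emph{distance labelling scheme}, the distance between two
vertices is a fixed function of their labels. Esperet, Gavoille and
Groenland~\cite{EGG} studied \emph{isometric-universal} graphs, which contain a
distance-preserving copy of each graph of a family. Such a graph with $2^\ell$
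vertices yields distance labels of $\ell$ bits. The converse fails badly.

\begin{theorem}\label{th:metric}
For every large $n$ there is a family of graphs, each with at most $n$ vertices
and diameter at most three, which has distance labels of
$\lceil 2\log_2 n\rceil$ bits, and for which every isometric-universal graph has
at least $2^{n^{1/2-o(1)}}$ vertices.
\end{theorem}

All three results follow from one statement about graphs, for which we need two
definitions. Given a graph $G$, let $\cF_n(G)$ consist of the sets
$S\subseteq V(G)$ such that $|S|\le n$ and $G[S]$ is triangle-free.

\begin{definition}
For a real $r\ge1$, an \emph{$r$-system} is a non-empty graph in which every
edge lies in exactly one triangle, and every vertex lies in at least $r/2$ and
at most $r$ triangles.
\end{definition}

\begin{definition}
Suppose that a map $\phi_S:S\to\Lambda$ is given for every $S\in\cF_n(G)$. A
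\emph{ghost triangle} is a triangle $v_1v_2v_3$ of $G$ together with
$a_1,a_2,a_3\in\Lambda$ such that, for each pair $i<j$, some $S\in\cF_n(G)$
containing $v_i$ and $v_j$ satisfies $\phi_S(v_i)=a_i$ and $\phi_S(v_j)=a_j$.
\end{definition}

In other words, every two of the three labelled vertices occur together, although
all three never do.

\begin{theorem}\label{th:ghost}
There are constants $c,r_0>0$ with the following property. Let $G$ be an
$r$-system on $N$ vertices with $r\ge r_0$, and let $n\ge N/\sqrt r$ be an
integer. If the maps $\phi_S:S\to\Lambda$, $S\in\cF_n(G)$, have no ghost
triangle, then $|\Lambda|\ge \exp(c\,r^{1/4})$.
\end{theorem}

To prove Theorem~\ref{th:ghost}, we take $S$ at random and reveal the labels on a
small random set of vertices. If $\Lambda$ is small, this says little about which
of the other vertices belong to $S$. On the other hand, it makes the labels at
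the ends of a typical edge nearly independent, and then three independently
chosen labels can form a ghost triangle.

Removing correlations in this way is known as \emph{pinning}; it is due to
Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}. Our dense $r$-systems
are the graphs of Ruzsa and Szemer\'edi~\cite{RS}. These were used by Drucker,
Kuhn and Oshman~\cite{DKO} and by Crescenzi, Fraigniaud and Paz~\cite{CFP} for
lower bounds on detecting triangles and on certifying their absence in a
network. There the input is a set of \emph{edges}, which takes many bits per
vertex to describe. We have to work with sets of \emph{vertices}, so that short
labels exist. To make the class in Theorem~\ref{th:main} hereditary we borrow an
idea of Hatami and Hatami~\cite{HH}, namely to arrange that all small subgraphs
are sparse. Finally, we mention that exponential gaps between restricted and
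unrestricted universal graphs are known when the restriction is an excluded
minor; see Bastide et al~\cite{BEGHRW}.

Section~\ref{notation} fixes our notation for entropy, and Section~\ref{aux}
collects three lemmas about it. Theorem~\ref{th:ghost} is proved in
Section~\ref{pf:ghost}. We deduce Theorem~\ref{th:main} in
Section~\ref{pf:main}, and Theorems~\ref{th:bool} and~\ref{th:metric} in
Section~\ref{pf:other}. In Section~\ref{conclusion} we discuss how far
Theorem~\ref{th:main} can be strengthened.

\section{Information theory notation}\label{notation}

All random variables take finitely many values, and entropies use natural
logarithms. The facts recalled here can be found in~\cite[Chapter~2]{CT}. We
write $[n]=\{1,\dots,n\}$.

The entropy of $X$ is $H(X)$, and the conditional entropy is $H(X\mid Y)$. For
probability distributions $\mu$ and $\nu$ on a finite set, the \emph{relative
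entropy} is
\[
 D(\mu\,\|\,\nu)=\sum_{a:\,\mu(a)>0}\mu(a)\ln\frac{\mu(a)}{\nu(a)}\ \ge\ 0.
\]
The \emph{mutual information} $I(X;Y)=H(X)-H(X\mid Y)$ is symmetric in $X$ and
$Y$. It equals the relative entropy of the joint law of $(X,Y)$ with respect to
the product of its marginals. It also equals the average, over the values of
$Y$, of the relative entropy of the conditional law of $X$ with respect to the
law of $X$.

We write $I(X;Y\mid Z=z)$ for the mutual information computed after conditioning
on $Z=z$. Its average over $z$ is
\[
 I(X;Y\mid Z)=H(X\mid Z)-H(X\mid Y,Z).
\]
For a family $(L_v)_{v\in V}$ of random variables and $T\subseteq V$, put
$L_T=(L_v)_{v\in T}$.

A \emph{$t$-random} subset of $V$ contains each element independently with
probability $t$. If $F$ is a real function on subsets of $V$, then $\E_t F(T)$ is
its mean on a $t$-random subset $T$. In particular, in an expression such as
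$\E_t H(X\mid L_T)$, the entropy is computed for each fixed $T$ and then
averaged.

\section{Auxiliary entropy lemmas}\label{aux}

We start with a form of the pinning lemma of~\cite{Mon,RT}, including the short
proof.

\begin{lemma}\label{lm:pin}
For every finite family $(L_v)_{v\in V}$ of random variables,
\[
 \int_0^1 \E_t\sum_{\{u,v\}} I(L_u;L_v\mid L_T)\dd t\ \le\
 \frac12\sum_{u\in V}H(L_u),
\]
where the sum on the left is over unordered pairs of distinct elements of $V$.
\end{lemma}

\begin{proof}
Fix $u\in V$ and let $F(T)=H(L_u\mid L_{T\setminus\{u\}})$. The mean of $F$ is
multilinear in the inclusion probabilities of the individual elements, so
\begin{align*}
 -\frac{\mathrm d}{\mathrm dt}\,\E_tF(T)
 &=\sum_{v\ne u}\E_t\big(F(T\setminus\{v\})-F(T\cup\{v\})\big)\\
 &=\sum_{v\ne u}\E_t\, I(L_u;L_v\mid L_{T\setminus\{u,v\}})
 \ \ge\ \sum_{v\ne u}\E_t\, I(L_u;L_v\mid L_T).
\end{align*}
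For the inequality, note that $I(L_u;L_v\mid L_T)=0$ if $T$ contains $u$ or $v$,
and that the two mutual informations coincide otherwise. The integral of the
left-hand side over $[0,1]$ is $F(\emptyset)-F(V)\le H(L_u)$. Summing over $u$
counts each pair twice.
\end{proof}

\begin{lemma}\label{lm:support}
Let $X'$ and $Y'$ be independent, with the same laws as $X$ and $Y$
respectively. If $(X',Y')$ lies outside the support of $(X,Y)$ with probability
at least $\delta$, then $I(X;Y)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of $(X,Y)$ and $(X',Y')$, and let $A$ be the
support of $\mu$. Since $\ln x\ge 1-1/x$ for $x>0$, we have
\[
 D(\mu\,\|\,\nu)\ge\sum_{a\in A}\big(\mu(a)-\nu(a)\big)=1-\nu(A)\ge\delta.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:alive}
Let $0<p<1$, let $R$ be a $p$-random subset of a finite set $V$, and let $Y$ be
any random variable on the same probability space. Then the expected number of
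$v\in V$ with $\Prob(v\in R\mid Y)\le p/2$ is at most $8H(Y)/p$.
\end{lemma}

\begin{proof}
Let $\xi_v$ be the indicator of $v\in R$, and let $q_v=\Prob(v\in R\mid Y)$.
As the $\xi_v$ are independent and conditional entropy is subadditive,
\begin{equation}\label{eq:superadd}
 \sum_{v\in V} I(\xi_v;Y)\le H(R)-H(R\mid Y)\le H(Y).
\end{equation}
Also, $I(\xi_v;Y)=\E\,\psi(q_v)$, where
\[
 \psi(q)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}\ \ge\ 0.
\]
We have $\psi(p)=\psi'(p)=0$, and $\psi''(q)=1/(q(1-q))\ge 1/p$ for $0<q\le p$.
Hence $\psi(q)\ge (p-q)^2/(2p)\ge p/8$ whenever $q\le p/2$. Therefore
$I(\xi_v;Y)\ge (p/8)\,\Prob(q_v\le p/2)$, and the lemma follows
from~(\ref{eq:superadd}).
\end{proof}

\section{Proof of Theorem~\ref{th:ghost}}\label{pf:ghost}

We may assume that $\Lambda$ is finite. Let $V=V(G)$ and put
\[
 p=\frac1{400\sqrt r},\qquad \ell=\ln\frac{e|\Lambda|}{p},\qquad
 \tau=\frac1{1000\,\ell}.
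\]
Let $R$ be a $p$-random subset of $V$. If $|R|>n$, let $S=\emptyset$. Otherwise,
obtain $S$ from $R$ by deleting every vertex that lies in a triangle of $G[R]$.
In both cases $S\in\cF_n(G)$. Take a symbol $*\notin\Lambda$ and define, for
$v\in V$,
\[
 L_v=\begin{cases}\phi_S(v),&\text{if $v\in S$,}\\
 *,&\text{otherwise.}\end{cases}
\]
Since $\Prob(L_v\ne *)\le p\le 1/2$, we have
\begin{equation}\label{eq:HL}
 H(L_v)\le p\ln\frac1p+(1-p)\ln\frac1{1-p}+p\ln|\Lambda|\le p\ell.
\end{equation}
Given that $v\in R$, the probability that $v$ lies in a triangle of $G[R]$ is at
most $rp^2$. By Markov's inequality, the probability that
$|R\setminus\{v\}|\ge n$ is at most $Np/n\le 1/400$. Thus
\begin{equation}\label{eq:deleted}
 \Prob(v\in R\setminus S)\le p\left(\frac1{400^2}+\frac1{400}\right)
 \le\frac p{300}.
\end{equation}

Let $T\subseteq V$ and let $\omega$ be a value that $L_T$ takes with positive
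probability. Call a vertex $v$ \emph{alive} for $(T,\omega)$ if
\[
 \Prob(v\in S\mid L_T=\omega)\ge p/4.
\]
A triangle of $G$ is \emph{alive} if its three vertices are. Let $A(T)$ be the
expected number of triangles that are alive for $(T,L_T)$.

\begin{claim}\label{cl:many}
For every $t\in[0,\tau]$ we have $\E_tA(T)\ge rN/8$.
\end{claim}

\begin{proof}[Proof of Claim.]
Fix $T$. A vertex $v$ that is not alive satisfies
\[
 \Prob(v\in R\mid L_T)\le p/2\qquad\text{or}\qquad
 \Prob(v\in R\setminus S\mid L_T)\ge p/4.
\]
By Lemma~\ref{lm:alive} and~(\ref{eq:HL}), the expected number of vertices of
the first kind is at most $8H(L_T)/p\le 8\ell\,|T|$. By~(\ref{eq:deleted}) and
Markov's inequality, the expected number of the second kind is at most $N/75$.
Now $G$ has at least $rN/6$ triangles, each vertex lies in at most $r$ of them,
and $\E_t|T|\le\tau N$. So
\[
 \E_tA(T)\ge \frac{rN}6-r\left(\frac N{125}+\frac N{75}\right)\ge\frac{rN}8.
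 \qedhere
\]
\end{proof}

\begin{claim}\label{cl:edge}
Every triangle that is alive for $(T,\omega)$ has an edge $uv$ with
\[
 I(L_u;L_v\mid L_T=\omega)\ge p^2/48.
\]
\end{claim}

\begin{proof}[Proof of Claim.]
Let the triangle be $v_1v_2v_3$. Throughout the proof of this claim, all laws and
supports are conditional on $L_T=\omega$. Choose $a_1,a_2,a_3\in\Lambda$
independently, where $a_i$ has the law of $L_{v_i}$ given $L_{v_i}\ne*$.

If $(a_i,a_j)$ is in the support of $(L_{v_i},L_{v_j})$, then some set
$S\in\cF_n(G)$ contains $v_i$ and $v_j$ and gives them the labels $a_i$ and
$a_j$. As there is no ghost triangle, this never happens for all three pairs.
Hence there is a pair $i<j$ for which $(a_i,a_j)$ lies outside this support with
probability at least $1/3$.

Since $v_i$ and $v_j$ are alive, independent copies of $L_{v_i}$ and $L_{v_j}$
both differ from $*$ with probability at least $(p/4)^2$, and given this they are
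distributed as $(a_i,a_j)$. So they fall outside the support of
$(L_{v_i},L_{v_j})$ with probability at least $p^2/48$, and
Lemma~\ref{lm:support} applies.
\end{proof}

Different triangles of $G$ have no common edge. Thus, summing
Claim~\ref{cl:edge} over the triangles that are alive and averaging over
$\omega$, we get for every $T\subseteq V$ that
\[
 \sum_{\{u,v\}} I(L_u;L_v\mid L_T)\ge\frac{p^2}{48}\,A(T).
\]
Apply $\E_t$ and integrate over $t\in[0,\tau]$. Claim~\ref{cl:many},
Lemma~\ref{lm:pin} and~(\ref{eq:HL}) give
\[
 \tau\cdot\frac{p^2}{48}\cdot\frac{rN}8\le\frac{Np\ell}2,
\]
that is, $\ell^2\ge rp/192000\ge 10^{-8}\sqrt r$. Consequently,
\[
 \ln|\Lambda|\ge 10^{-4}\,r^{1/4}-\ln\big(400e\sqrt r\,\big).
\]
This proves Theorem~\ref{th:ghost} with $c=10^{-5}$ and $r_0$ sufficiently large.

\section{Proof of Theorem~\ref{th:main}}\label{pf:main}

Let $G$ be a tripartite graph with parts $V_1,V_2,V_3$. Define a digraph
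$\vec G$ on $V(G)$ as follows. For $x\in V_1$, $y\in V_2$ and $z\in V_3$, let
\begin{equation}\label{eq:arcs}
 \begin{aligned}
 x\prec y&\iff xy\in E(G),\\
 y\prec z&\iff yz\in E(G),\\
 x\prec z&\iff xz\notin E(G),
 \end{aligned}
\end{equation}
and let there be no other arcs. The failures of transitivity in $\vec G$ are
exactly the triangles of $G$. So $\vec G[S]$ is a poset, of height at most three,
whenever $G[S]$ is triangle-free.

\begin{lemma}\label{lm:poset}
Let $G$ be a tripartite $r$-system on $N$ vertices with $r\ge r_0$, and let
$n\ge N/\sqrt r$ be an integer. If a poset $Q$ contains $\vec G[S]$ for every
$S\in\cF_n(G)$, then $|Q|\ge\exp(c\,r^{1/4})$.
\end{lemma}

\begin{proof}
Let $\phi_S:S\to Q$ be an embedding of $\vec G[S]$. Consider a ghost triangle,
indexed so that $v_i\in V_i$. By~(\ref{eq:arcs}), its labels would satisfy
$a_1\prec a_2$, $a_2\prec a_3$ and $a_1\not\prec a_3$ in $Q$, which is
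impossible. Now apply Theorem~\ref{th:ghost}.
\end{proof}

Next, we recall the construction of Ruzsa and Szemer\'edi~\cite{RS}.
Behrend~\cite{Beh} proved that there are sets $B_M\subseteq[M]$ of size
$M^{1-o(1)}$ in which $b+b'=2b''$ implies $b=b'=b''$. Let $V_1,V_2,V_3$ be
disjoint copies of $\mathbb Z_{2M+1}$, and let $K_M$ be the union of the
triangles
\[
 (x,\,x+b,\,x+2b)\in V_1\times V_2\times V_3,\qquad
 x\in\mathbb Z_{2M+1},\ b\in B_M.
\]
Each edge of such a triangle determines $x$ and $b$. Any triangle of $K_M$ gives
$b,b',b''\in B_M$ with $b+b'\equiv 2b''\pmod{2M+1}$. Both sides lie in $[2M]$, so
they are equal, and the triangle is one of those listed. Thus $K_M$ is a
$|B_M|$-system on $N=6M+3$ vertices, with every vertex in exactly $|B_M|$
triangles.

A tiny subposet of $\vec K_M$ cannot afford to use vertex names as labels, so we
first thin $K_M$ out. Assume, as we may, that $\e<1/2$. Put $\gamma=\e/2$ and
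$d=\lceil 4/\gamma\rceil$.

\begin{claim}\label{cl:thin}
For every large $M$, the graph $K_M$ has a spanning subgraph $G_M$ such that
\begin{enumerate}
\item[(i)] $G_M$ is an $r$-system for some $r\ge N^{1-2\gamma}$;
\item[(ii)] for $1\le k\le N^{\gamma/2}$, every $k$ vertices span fewer than
$3dk$ edges of $G_M$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim.]
Keep each triangle of $K_M$ independently with probability $q=N^{-\gamma}$, and
delete the edges of the others. The triangles of the resulting graph are exactly
the kept ones. Let $r=\frac43\,q\,|B_M|$, so that $r\ge N^{1-2\gamma}\ge\sqrt N$
for large $M$. By Chernoff's bound and the union bound, with probability $1-o(1)$
every vertex lies in between $r/2$ and $r$ kept triangles. This gives~(i).

Fix a set of $k\le N^{\gamma/2}$ vertices. At most $k^2$ triangles of $K_M$ have
an edge inside it, and if it violates (ii) then at least $dk$ of them were kept.
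The probability of this is at most
\[
 \binom{k^2}{dk}q^{dk}\le\left(\frac{ekq}d\right)^{dk}
 \le N^{-\gamma dk/2}\le N^{-2k}.
\]
There are at most $N^k$ such sets, so (ii) fails with probability at most
$\sum_{k\ge1}N^{-k}=o(1)$.
\end{proof}

Fix one such $G_M$ for each large $M$. Let $\cC$ consist of all posets isomorphic
to some $\vec G_M[S]$ with $G_M[S]$ triangle-free. This class is hereditary, and
its members have height at most three.

\begin{claim}\label{cl:upper}
We have $g_\cC(n)\le n^{4/\gamma}+3n(n+1)^{6d}$.
\end{claim}

\begin{proof}[Proof of Claim.]
Consider a member $\vec G_M[S]$ with $|S|\le n$. If $N<n^{2/\gamma}$, then it is
contained in the disjoint union of all $\vec G_M$ with $6M+3<n^{2/\gamma}$. This
union has at most $n^{4/\gamma}$ vertices.

Otherwise $|S|\le N^{\gamma/2}$, and we use the labelling of degenerate graphs
from~\cite{KNR}. By Claim~\ref{cl:thin}(ii), every non-empty subgraph of $G_M[S]$
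has a vertex of degree less than $6d$. So we can number $S$ by distinct elements
of $[n]$ in such a way that each vertex has fewer than $6d$ earlier neighbours.
Label a vertex by the index of its part, its number, and the set of numbers of
its earlier neighbours. Two labels determine adjacency in $G_M$, and hence the
order relation by~(\ref{eq:arcs}). This rule defines one digraph, on at most
$3n(n+1)^{6d}$ labels, that contains all members of the second kind.

The disjoint union of the two digraphs proves the claim.
\end{proof}

Finally, let $n$ be large and take the largest $M$ with $N^{1/2+\gamma}\le n$.
Then $N=(1+o(1))\,n^{2/(1+2\gamma)}$, and $N/\sqrt r\le n$ by
Claim~\ref{cl:thin}(i). Lemma~\ref{lm:poset}, applied to $G_M$, gives
\[
 \ln f_\cC(n)\ge c\,N^{(1-2\gamma)/4}=(c+o(1))\,n^{(1-2\gamma)/(2+4\gamma)}.
\]
The last exponent is strictly greater than $1/2-2\gamma=1/2-\e$, which completes
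the proof of Theorem~\ref{th:main}.

\section{Proofs of Theorems~\ref{th:bool} and~\ref{th:metric}}\label{pf:other}

\begin{proof}[Proof of Theorem~\ref{th:bool}.]
Each of the $2^{64}$ Boolean functions of six comparisons defines a digraph on
$[n]^6$. Their disjoint union shows that $g_\cB(n)=O(n^6)$.

For the lower bound, let $m=\lfloor (n/3)^{2/3}\rfloor$. Let $G$ have parts
\[
 V_1=\{x_{ij}\},\qquad V_2=\{y_{jk}\},\qquad V_3=\{z_{ik}\},
 \qquad i,j,k\in[m],
\]
and edges $x_{ij}y_{jk}$, $y_{jk}z_{ik}$ and $x_{ij}z_{ik}$ for all $i,j,k$. The
triangles of $G$ correspond to the triples $(i,j,k)$, and each edge determines
its triple. So $G$ is an $m$-system on $3m^2$ vertices, and
$3m^2/\sqrt m\le n$.

For $s<t$, let $E_{st}$ be the set of adjacent pairs in $V_s\times V_t$. This
relation is a disjoint union of complete bipartite orders. Therefore each of
\[
 R_1=E_{12}\cup\big((V_1\cup V_2)\times V_3\big),\quad
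 R_2=E_{23}\cup\big(V_1\times(V_2\cup V_3)\big),\quad
 R_3=E_{13}
\]
is a series-parallel order on $V(G)$, and so is the intersection of two linear
orders. By~(\ref{eq:arcs}), the arc set of $\vec G$ is
$(R_1\cap R_2)\setminus R_3$. Hence $\vec G[S]\in\cB$ for every $S\in\cF_n(G)$.
For large $n$, Lemma~\ref{lm:poset} gives
$\ln f_\cB(n)\ge c\,m^{1/4}=\Omega(n^{1/6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:metric}.]
We use $G=K_M$, with $N=6M+3$ and $r=|B_M|$. Put $k=\lfloor n/2\rfloor-1$ and
choose the largest $M$ with $N/\sqrt r\le k$. Since $r\le N$ and $r=N^{1-o(1)}$,
we have $N\le n^2/4$ and $r=n^{2-o(1)}$.

Define a graph $\Gamma$ whose vertices are those of $G$, a new vertex $x'$ for
each $x\in V_1$, and two further vertices $u$ and $w$. Its edges are
\begin{itemize}
\item the edges of $G$ that meet $V_2$;
\item $xx'$ for $x\in V_1$, and $x'z$ for all $x\in V_1$ and $z\in V_3$ with
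$xz\notin E(G)$;
\item the pairs joining $u$ to every other vertex outside $V_3$, and $w$ to
every other vertex outside $V_1$.
\end{itemize}
For $S\in\cF_k(G)$, let $\Gamma_S$ be the subgraph of $\Gamma$ induced by
\[
 S\cup\{x':x\in S\cap V_1\}\cup\{u,w\}.
\]
It has at most $2k+2\le n$ vertices. These graphs form our family.

Let us compute distances in $\Gamma_S$. Two vertices outside $V_3$ are within
distance two because of $u$, and two vertices outside $V_1$ are within distance
two because of $w$. For such pairs the distance is determined by adjacency in
$\Gamma$. It remains to consider $x\in S\cap V_1$ and $z\in S\cap V_3$, which are
not adjacent in $\Gamma$. If $xz\notin E(G)$, then the path $xx'z$ shows that
their distance is two. If $xz\in E(G)$, then a common neighbour would have to lie
in $S\cap V_2$ and would complete a triangle of $G[S]$. In this case the distance
is three, attained by the path $xuwz$.

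Thus the distance between two vertices of $\Gamma_S$ is at most three and does
not depend on $S$. Since $\Gamma$ has $4N/3+2\le n^2$ vertices, their names are
distance labels of $\lceil 2\log_2n\rceil$ bits.

Now let $U$ be an isometric-universal graph for the family, and let $\phi_S$ be
the restriction to $S$ of an isometric embedding of $\Gamma_S$ into $U$. A ghost
triangle with $v_i\in V_i$ would give vertices of $U$ with
\[
 \operatorname{dist}(a_1,a_2)=\operatorname{dist}(a_2,a_3)=1,\qquad
 \operatorname{dist}(a_1,a_3)=3,
\]
contrary to the triangle inequality. By Theorem~\ref{th:ghost},
$|V(U)|\ge\exp(c\,r^{1/4})=2^{n^{1/2-o(1)}}$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

The height in Theorem~\ref{th:main} cannot be lowered. Suppose that all posets in
$\cC$ have height at most two, and let $U$ be a universal digraph. Order
$V(U)\times\{0,1\}$ by letting $(a,0)\prec(b,1)$ when $(a,b)$ is an arc of $U$.
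Sending minimal elements to level $0$ and all others to level $1$, we see that
this poset is universal. So $f_\cC\le 2g_\cC$.

Bastide, Groenland and Nenadov~\cite{BGN} also consider an intermediate problem,
in which comparability graphs have to be embedded into a comparability graph, with
no condition on orientations. The gap of Theorem~\ref{th:main} holds there too,
after a small change of the class. Add vertices $s,s'$ to $V_1$, vertices $m,m'$
to $V_2$ and vertices $t,t'$ to $V_3$. In $G_M$, join $s$ and $t$ to the whole of
the enlarged $V_2$, and add the edges $s'm$, $m't'$ and $s't'$. This creates no
triangles, so we can add the six vertices to every $S$, and the hereditary
closure of the new class still has a universal digraph of polynomial size. In a
transitive orientation of a graph, two edges $ab$ and $ab'$ with $b,b'$
non-adjacent both leave $a$ or both enter $a$. By this rule, in the comparability
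graph of our poset, $s\to m$ forces in turn $s\to t'$, $s\to t$, $s'\to t$ and
$m'\to t$. It then forces $s\to y\to t$ for all $y\in S\cap V_2$, and so orients
every edge meeting $V_2$ as in~(\ref{eq:arcs}). Likewise, $m\to s$ reverses all
these edges. Fix a transitive orientation of the host graph, and append to each
label one bit that records the direction of the edge $sm$ in the given copy. Then
there is no ghost triangle, and we lose only a factor of two.

We do not know whether the exponent $1/2$ in Theorem~\ref{th:main} is best
possible, but no single class can reach exponent $1$. This follows from the
argument that Alon~\cite{Alon} used for graphs. If $\cC$ is hereditary and
$g_\cC$ is polynomial, then $\cC$ has only $2^{O(n\log n)}$ members on $[n]$.
Hence the set systems formed by the down-sets $\{y:y\preceq x\}$ of its members
have bounded VC-dimension. By the theorem of Chazelle and Welzl~\cite{CW} on
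spanning paths with low crossing number, there is $\delta=\delta(\cC)>0$ such
that each $n$-element member can be numbered to make every such down-set a union
of $O(n^{1-\delta})$ intervals. The subsets of $[n]$ of this form, ordered by
inclusion, show that $f_\cC(n)\le 2^{O(n^{1-\delta}\log n)}$.

Our results do not settle Hamkins's question about the class of all posets, where
the answer may well be $2^{n/4+o(n)}$. They show that such a bound cannot be
obtained from~\cite{BEGS} by a conversion that applies to every labelling scheme
and increases the label length at most polynomially.

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Implicit representation of sparse hereditary families}, Discrete
Comput. Geom. \textbf{72} (2024), 476--482.

\bibitem{BGS}
J.~Balogh, R.~I. Garcia, and M.~Sales, \emph{Even smaller universal posets},
arXiv:2607.12980, 2026.

\bibitem{BEGHRW}
P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud, and A.~Wesolek,
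\emph{Faithful universal graphs for minor-closed classes}, arXiv:2504.19582,
2025.

\bibitem{BGN}
P.~Bastide, C.~Groenland, and R.~Nenadov, \emph{Smaller universal posets},
arXiv:2509.17820, 2025.

\bibitem{Beh}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in
arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946),
331--332.

\bibitem{BEGS}
M.~Bonamy, L.~Esperet, C.~Groenland, and A.~Scott, \emph{Optimal labelling
schemes for adjacency, comparability, and reachability}, Proc. STOC 2021;
arXiv:2012.01764.

\bibitem{CW}
B.~Chazelle and E.~Welzl, \emph{Quasi-optimal range searching in spaces of finite
VC-dimension}, Discrete Comput. Geom. \textbf{4} (1989), 467--489.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of information theory}, 2nd ed.,
Wiley, 2006.

\bibitem{CFP}
P.~Crescenzi, P.~Fraigniaud, and A.~Paz, \emph{Trade-offs in distributed
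interactive proofs}, Proc. DISC 2019.

\bibitem{DKO}
A.~Drucker, F.~Kuhn, and R.~Oshman, \emph{On the power of the congested clique
model}, Proc. PODC 2014.

\bibitem{EGG}
L.~Esperet, C.~Gavoille, and C.~Groenland, \emph{Isometric universal graphs},
SIAM J. Discrete Math. \textbf{35} (2021), 1224--1237.

\bibitem{FK}
P.~Fraigniaud and A.~Korman, \emph{An optimal ancestry labeling scheme with
applications to XML trees and universal posets}, J. ACM \textbf{63} (2016);
arXiv:1611.02589.

\bibitem{Ham}
J.~D. Hamkins, \emph{What is the minimal size of a partial order that is
universal for all partial orders of size $n$?}, MathOverflow, 2010.

\bibitem{HH}
H.~Hatami and P.~Hatami, \emph{The implicit graph conjecture is false}, Proc.
FOCS 2022.

\bibitem{KNR}
S.~Kannan, M.~Naor, and S.~Rudich, \emph{Implicit representation of graphs},
SIAM J. Discrete Math. \textbf{5} (1992), 596--603.

\bibitem{Mon}
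A.~Montanari, \emph{Estimating random variables from random sparse
observations}, European Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{NP}
J.~Ne\v set\v ril and P.~Pudl\'ak, \emph{A note on Boolean dimension of posets},
Irregularities of partitions, Springer, 1989, pp.~137--140.

\bibitem{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality
constraints using SDP hierarchies}, Proc. SODA 2012.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying
three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978,
pp.~939--945.

\end{thebibliography}

\end{document}
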